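\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title[Brownian limits of finite Markov chains]{From the central limit theorem to the invariance principle for finite inhomogeneous Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coin-turning, time-inhomogeneous Markov chains, central limit theorem, invariance principle, Markov additive processes, fake Brownian motion.}
\subjclass[2020]{60F05, 60F17, 60J10}

\newtheorem*{thma}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\newcommand{\Var}{\mathsf{Var}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\D{{\mathbb D}}
\def\F{\mathcal F}
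\def\H{\mathcal H}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\one{\mathbf 1}

\begin{document}

\begin{abstract}
Let $S$ be a walk with bounded steps, driven by a time-inhomogeneous Markov chain on a finite state space. The coin-turning walk is the basic example. We determine when $S$ has a Brownian scaling limit, without any mixing, ellipticity or monotonicity assumption.

When the probabilities of the states are bounded away from zero, the central limit theorem implies the invariance principle, and both are equivalent to an explicit condition on two conditional moments. For an arbitrary chain, the invariance principle is equivalent to the central limit theorem together with tightness. It is also equivalent to a condition on conditional characteristic functions at one frequency. An example shows that, when some states are rare, the central limit theorem can hold while even the two-dimensional distributions are not Brownian.

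The main tool is a rigidity theorem: a continuous process with normal one-dimensional marginals that is driven by finitely many states has independent increments.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let us first recall the \emph{coin-turning walk} of \cite{EV,EVW}. Numbers $p_n\in[0,1]$ are given, with $p_1=1/2$. Starting from a fair sign $Y_0$, one sets $Y_n=-Y_{n-1}$ with probability $p_n$ and $Y_n=Y_{n-1}$ otherwise, independently for different $n$. The walk is $S_n=Y_1+\dots+Y_n$, and the correlations of its steps are
$$
e_{j,k}:=\E(Y_jY_k)=\prod_{l=j+1}^k(1-2p_l),\qquad j\le k.
$$
Engl\"ander, Volkov and Wang \cite{EVW} took up a question of O'Rourke: do the limit theorems for $S_n$ extend to the whole path? They proved invariance principles in several regimes, each under its own hypotheses on $(p_n)$. Here we find out exactly when the limit is Brownian, and we do so for every finite state space.

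\begin{definition}[Markov walk]
Let $E$ be a set with $d<\infty$ elements. Consider $E$-valued variables $X_0,X_1,\dots$ and real variables $\xi_1,\xi_2,\dots$ with $|\xi_n|\le K$ for a constant $K$. Put $\F_n:=\sigma(X_0,X_k,\xi_k:k\le n)$. Suppose that the conditional law of $(X_n,\xi_n)$ given $\F_{n-1}$ depends only on $n$ and $X_{n-1}$. Then $S_n:=\xi_1+\dots+\xi_n$, with $S_0:=0$, is called a \emph{Markov walk}. We write $\sigma_n^2:=\Var(S_n)$.
\end{definition}

This covers all sums $\sum f_k(X_{k-1},X_k)$ with uniformly bounded $f_k$, along a chain with arbitrary transition matrices. For $d=1$ the steps are independent.

\begin{definition}[The two limit theorems]\label{def.ip}
The walk satisfies the \emph{central limit theorem} (CLT) if $(S_n-c_n)/b_n\overset{d}{\to}\mathsf{Normal}(0,1)$ for some numbers $c_n$ and $b_n\to\infty$.

A \emph{normalization} is a pair of sequences $0=v_0<v_1<\dots\to\infty$ and $0=c_0,c_1,\dots$ such that $v_{n+1}/v_n\to1$ and $c_{n+1}-c_n=o(\sqrt{v_n})$. Let $W_n\in C[0,1]$ be the polygonal line through the points
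$$
\left(\frac{v_k}{v_n},\ \frac{S_k-c_k}{\sqrt{v_n}}\right),\qquad 0\le k\le n.
$$
The \emph{invariance principle} holds for this normalization if $W_n$ converges in law to standard Brownian motion.
\end{definition}

\begin{remark}
By Brownian scaling, the invariance principle is equivalent to convergence on $[0,\infty)$ of the walk time-changed by the inverse of $(v_n)$. That is the form used in \cite{EVW}.\hfill$\diamond$
\end{remark}

One of our results uses the following condition.

\begin{assumption}[No rare states]\label{ass}
There is a $\delta>0$ such that each probability $\P(X_n=a)$ is either zero or at least $\delta$.
\end{assumption}

This says nothing about mixing: transition probabilities may vanish, or tend to $0$ or $1$ at any speed. It holds whenever the transition matrices have a common invariant law that charges every state and $X_0$ also charges every state. In particular, it holds for every coin-turning walk.

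Below, $C$ denotes a constant whose value may change, and $\|\cdot\|_p$ is the norm in $L^p(\P)$.

\section{Review of relevant literature}
\subsection{The coin-turning walk}
The Brownian results of \cite{EVW} can be collected as follows.

\begin{thma}
The coin-turning walk satisfies the invariance principle in each of these cases:
\begin{itemize}
\item[(i)] $0<\liminf p_n\le\limsup p_n<1$;
\item[(ii)] $p_n\to1$, the even and the odd subseries of $\sum(1-p_n)$ both diverge, and each term of one of these subseries dominates all later terms of the other, up to a constant;
\item[(iii)] $p_n\downarrow0$ and $np_n\uparrow\infty$.
\end{itemize}
\end{thma}

For $p_n=c/n$ the limit is instead a zigzag process \cite{EVW}. Bouguet and Cloez \cite{BC} treat freezing chains with more states. The first open problem in \cite{EVW} concerns sequences that are not comparable to $1/n$.

\subsection{General inhomogeneous chains}
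The CLT for inhomogeneous chains goes back to Markov and Bernstein. Dobrushin \cite{Do} proved it for bounded summands with variances bounded below, provided that $n^{1/3}\alpha_n\to\infty$, where $\alpha_n$ is the least ergodic coefficient of the first $n$ kernels. Sethuraman and Varadhan \cite{SV} gave a martingale proof. Later work includes \cite{P,VN}, the functional theorems in \cite{MPU,Ha}, and the theory of uniformly elliptic chains in \cite{DS}. These works allow general state spaces and give sufficient conditions, of mixing or projective type. The sharpness of Dobrushin's condition concerns the worst chain with a given $\alpha_n$, so it does not decide the question for a given chain.

\subsection{Converse results}
For independent summands, the necessity of Lindeberg's condition is due to Feller, and its equivalence to the invariance principle is due to Prokhorov. The converse results for dependent summands that are closest to ours assume stationarity. Dedecker and Merlev\`ede \cite{DM} and Wu and Woodroofe \cite{WW} characterize the \emph{conditional} CLT; our condition \eqref{crit} is of the same kind as theirs. Brown, Rosenthal and Zhou \cite{BRZ} characterize the $\sqrt n$-CLT for stationary ergodic chains. Peligrad and Utev \cite{PU} derive the invariance principle from the CLT for stationary reversible chains with regularly growing variance. In general that implication fails, even for stationary $\beta$-mixing sequences \cite{GV}.

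The difficulty is that one-dimensional marginals do not determine a process. There are continuous martingales, and even Markovian ones, that have the marginals of Brownian motion without being Brownian \cite{A,BLPS}. We show that no continuous process with finitely many states of memory behaves like this.

Three ideas in the proofs are borrowed. Conditioning an additive process on its driving chain comes from \c{C}inlar \cite{C}. The extraction of macroscopic states is in the spirit of the decomposition of inhomogeneous chains due to Blackwell and others; see \cite{So}. The sufficiency part of Theorem~\ref{main} follows the argument of \cite{SV}.

\section{Main results}
\subsection{Chains without rare states}
\begin{theorem}[The CLT implies the invariance principle]\label{main}
For a Markov walk satisfying Assumption~\ref{ass}, the following are equivalent.
\begin{itemize}
\item[(i)] The CLT holds.
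\item[(ii)] The invariance principle holds for some normalization.
\item[(iii)] $\sigma_n\to\infty$, and
\begin{equation}\label{crit}
\begin{aligned}
\max_{k\le n}\big\|\E(S_n-S_k\mid X_k)-\E(S_n-S_k)\big\|_\infty&=o(\sigma_n),\\
\max_{k\le n}\big\|\Var(S_n-S_k\mid X_k)-\Var(S_n-S_k)\big\|_\infty&=o(\sigma_n^2).
\end{aligned}
\end{equation}
\end{itemize}
In that case one can take $c_n=\E S_n$ and $v_n\sim\sigma_n^2$.
\end{theorem}

In words, the walk is asymptotically normal exactly when the mean and the variance of the remaining displacement forget the present state.

\begin{remark}[Martingale approximation]
The first line of \eqref{crit} says that the centered walk is uniformly close to the martingale $\E(S_n\mid\F_k)-\E S_n$, $k\le n$. So the approximation asked for in Question~(M) of \cite{EVW}, taken with a finite horizon, exists whenever the CLT holds.\hfill$\diamond$
\end{remark}

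\subsection{Arbitrary chains}
Fix a normalization and put
$$
\Phi_{k,n}:=\E\left(\exp\Big(\mathrm i\,\frac{(S_n-c_n)-(S_k-c_k)}{\sqrt{v_n}}\Big)\;\Big|\;X_k\right).
$$
The values of $\Phi_{k,n}$ are the row sums of a product of $n-k$ explicit $d\times d$ matrices.

\begin{theorem}[Invariance principle; general case]\label{general}
For any Markov walk and any normalization, the following are equivalent.
\begin{itemize}
\item[(i)] $(S_n-c_n)/\sqrt{v_n}\overset{d}{\to}\mathsf{Normal}(0,1)$, and the sequence $(W_n)$ is tight.
\item[(ii)] The invariance principle holds.
\item[(iii)] $\max_{k\le n}\big|\Phi_{k,n}-e^{-(1-v_k/v_n)/2}\big|\to0$ in probability.
\end{itemize}
\end{theorem}

Neither Assumption~\ref{ass} in Theorem~\ref{main} nor tightness in Theorem~\ref{general} can be omitted, even if one only asks for finite-dimensional convergence.

\begin{theorem}[A false Brownian limit]\label{fake}
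There are a finite inhomogeneous Markov chain $X$, a function $f:E\to\{-1,0,1\}$, numbers $b_n\to\infty$ and times $n_m\to\infty$ such that $S_n=\sum_{k=1}^nf(X_k)$ satisfies $S_n/b_n\overset{d}{\to}\mathsf{Normal}(0,1)$, while
$$
b^2_{n_{m+1}}/b^2_{n_m}\to3/2\qquad\text{and}\qquad\inf_m\P(S_{n_{m+1}}=S_{n_m})>0.
$$
\end{theorem}

\subsection{The coin-turning walk}
Put $a_{k,n}:=\sum_{l=k}^ne_{k,l}$.

\begin{theorem}[All turning probabilities]\label{coin}
Let $(p_n)$ be arbitrary.
\begin{itemize}
\item[(a)] The CLT and the invariance principle are each equivalent to
\begin{equation}\label{coincrit}
\max_{1\le k\le n}a_{k,n}^2=o(\sigma_n^2),\qquad\text{where}\quad\sigma_n^2=\sum_{k=1}^n4p_k(1-p_k)\,a_{k,n}^2 .
\end{equation}
\item[(b)] If $\liminf p_n>0$, then \eqref{coincrit} holds if and only if
$$\sum_k(1-p_{2k})=\sum_k(1-p_{2k+1})=\infty.$$
\end{itemize}
\end{theorem}

Part (b) contains cases (i) and (ii) of Theorem~A and removes the domination hypothesis. Part (a) decides which of the sequences in Problem~1 of \cite{EVW} have a Brownian limit.

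\subsection{Rigidity}
Let $\D$ be the set of dyadic rationals in $[0,1]$. We say that an $E$-valued process $J=(J_q)_{q\in\D}$ \emph{drives} a real process $(W_t)_{0\le t\le1}$ with $W_0=0$ if, for each $q\in\D$, the $\sigma$-fields
$$
\sigma(J_s,W_s:s\le q)\qquad\text{and}\qquad\sigma(J_u,W_u-W_q:u\ge q)
$$
are conditionally independent given $J_q$. No regularity in time is required of $J$.

\begin{theorem}[Rigidity]\label{rigid}
Let $W$ have continuous paths and be driven by a process $J$ with finitely many states. If each $W_t$ is normal (possibly degenerate), then $W$ has independent normal increments and is independent of $J$.
\end{theorem}

This can be viewed as a Markovian counterpart of Cram\'er's decomposition theorem. Note that $W$ is not assumed to be a martingale, or even a semimartingale.

\section{Examples and open problems}
\begin{example}[The second line of \eqref{crit}]
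Let $X_n\equiv X_0$ be uniform on $\{1,2\}$, and let $\xi_n$ be $X_0$ times an independent fair sign. The first line of \eqref{crit} holds and the second fails. The limit of $S_n/\sigma_n$ is a mixture of two normal laws.
\end{example}

\begin{example}[$np_n\to\infty$ is not enough]
Let $n_j=(j!)^2$. For large $k$, put $p_k=j/n_j$ if $n_j<k\le n_j+n_j/j$ for some $j$, and $p_k=k^{-1/2}$ otherwise. Then $p_n\to0$ and $np_n\to\infty$. At time $n=n_j+n_j/j$ the number $a_{n_j,n}$ is of order $n_j/j$, while
$$\sigma_n\le2n_{j-1}+O(n_j^{3/4})+n_j/j=O(n_j/j).$$
By Theorem~\ref{coin} the CLT fails under every choice of $b_n$ and $c_n$. So monotonicity cannot simply be deleted from Theorem~A(iii).
\end{example}

\begin{problem}[Rare states]
Theorem~\ref{general} characterizes the invariance principle for all finite chains. We do not characterize the CLT alone when Assumption~\ref{ass} fails. What is the least number of states in Theorem~\ref{fake}?
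\end{problem}

\begin{problem}[Other limit laws]
Under Assumption~\ref{ass}, which non-normal laws are limits of $(S_n-c_n)/b_n$?
\end{problem}

\section{Proofs}
Three preparatory sections come first; the second contains the proof of Theorem~\ref{rigid}. The standard facts (F1)--(F4) are stated in the Appendix.

\subsection{Preparation I: Exponential sums}
For $z=(x,y)\in\R^2$ put $\chi_z(\mu):=\exp(\mu x-\mu^2y/2)$.

\begin{lemma}[Finitely many solutions]\label{finite}
Let $B$ be a finite set and let $\omega_b:[1,2]\to[0,\infty)$, $b\in B$, be measurable. Let $\Gamma$ be the set of $z\in(\R^2)^B$ such that $\sum_b\omega_b\chi_{z_b}=1$ almost everywhere. If $\omega_a$ is not almost everywhere zero, then $\{z_a:z\in\Gamma\}$ is finite.
\end{lemma}

\begin{proof}
The entire functions $\chi_z$ are linearly independent, as their growth for $\mu\to\infty$ shows, and $\chi_z\chi_{z'}=\chi_{z+z'}$. Their real span $\mathcal R$ is an integral domain; let $\mathbb K$ be its field of fractions. Add an index $0$ with $z_0=0$ and $\omega_0=-1$.

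Suppose that the conclusion fails. Among the sets $\Gamma'\subset\Gamma$ on which $z_a$ takes infinitely many values, choose one for which the equivalence relation
$$b\sim c\iff z_b-z_c\text{ is constant on }\Gamma'$$
has the fewest classes. Let $B'\ni a$ be a set of representatives. For $z\in\Gamma'$ we have
\begin{equation}\label{rel}
\sum_{b\in B'}\Omega_b\chi_{z_b}=0\quad\text{a.e.},\qquad\text{where}\quad\Omega_b:=\sum_{c\sim b}\omega_c\chi_{z_c-z_b}
\end{equation}
does not depend on $z$. Since $a\not\sim0$, we have $\Omega_a\ge\omega_a$.

The $a$th unit vector is not in the $\mathbb K$-span of the vectors $(\chi_{z_b})_{b\in B'}$, $z\in\Gamma'$. Otherwise, clearing denominators and using \eqref{rel}, we would get $D\Omega_a=0$ a.e.\ for some nonzero $D\in\mathcal R$, although $D$ has finitely many zeros in $[1,2]$. Hence there are $D_b\in\mathcal R$ with $D_a\ne0$ and
$$\sum_{b\in B'}D_b\chi_{z_b}\equiv0\qquad\text{for all }z\in\Gamma'.$$
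Let $A_b\subset\R^2$ be the finite set of exponents occurring in $D_b$, and fix $y\in A_a$. The term $\chi_{y+z_a}$ has to cancel, so for each $z\in\Gamma'$ there is a $b\ne a$ in $B'$ with $z_a-z_b\in A_b-y$. There are finitely many such possibilities. One of them holds on a subset of $\Gamma'$ on which $z_a$ still takes infinitely many values. That subset has fewer classes, a contradiction.
\end{proof}

\subsection{Preparation II: Proof of Theorem~\ref{rigid}}
We first remove the conditionally Gaussian part of $W$. If something is left, we find a time interval on which it is governed by a chain with finitely many jumps. A large exponential tilt then gives a contradiction.

\medskip\noindent{\sf STEP 1: conditioning on $J$.}
The mean and the variance $v(t)$ of $W_t$ are continuous in $t$, and we may assume that the mean is zero. Take a dyadic partition of $[0,1]$. Given the past, the law of $J$ and of the increments of $W$ on a cell depends only on the value of $J$ at its left end. Disintegrate each of these laws with respect to $J$. It follows that, given all of $J$, the increments of $W$ over the cells are independent, and the law of each depends only on $J$ within its cell.

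By (F1), $W$ is conditionally Gaussian given $J$, with continuous mean $m_t$ and variance $V_t$. Put $Z_t:=(m_t,v(t)-V_t)$. This is a continuous process with $Z_0=0$. For $q<q'$ in $\D$, the increment $Z_{q'}-Z_q$ is a function of $(J_s)_{q\le s\le q'}$. Moreover,
\begin{equation}\label{wald}
\E\chi_{Z_t}(\lambda)=e^{-\lambda^2v(t)/2}\,\E e^{\lambda W_t}=1\qquad\text{for all }t\text{ and }\lambda.
\end{equation}
If $Z\equiv0$, the conditional law of $W$ is not random, and the theorem follows. Assume from now on that $Z$ is not almost surely zero.

\medskip\noindent{\sf STEP 2: a change of time.}
Enumerate $\D=\{r_1,r_2,\dots\}$ and let $\gamma(t)$ be
$$\sum_k2^{-k}\,\E\big[1\wedge\operatorname{diam}Z([r_k,r_k\vee t])\big],$$
normalized so that $\gamma(1)=1$. Then $\gamma$ is continuous and nondecreasing, and $\gamma(s)=\gamma(t)$ exactly when $Z$ is a.s.\ constant on $[s,t]$. So $Z_t$ is a continuous function of $\gamma(t)$, and we use $\gamma$ as the time parameter of $Z$ from now on. Identity \eqref{wald} remains true, and now \emph{$Z$ is not a.s.\ constant on any interval}.

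Call $\gamma(q)$ the \emph{date} of $J_q$. The dates are dense. In this subsection we use the completed $\sigma$-fields
$$
\F_t:=\bigcap_{\eps>0}\sigma(J_q:\gamma(q)\le t+\eps),\qquad\H_t:=\sigma(J_q:\gamma(q)>t).
$$
By continuity, $Z_t$ is $\F_t$-measurable and $Z_u-Z_t$ is $\H_t$-measurable for $u\ge t$.

\medskip\noindent{\sf STEP 3: macroscopic states.}
The process $J$ is Markov. Let $P_{q,q'}$ be the operator $\E(\,\cdot\mid J_q)$ acting on functions of $J_{q'}$. Among all pairs with $\gamma(q)<\gamma(q')$, choose $(q_0,q_1)$ so that the rank $r$ of this operator is maximal. Choose $\psi:E\to\R^r$ such that the components of $\E(\psi(J_{q_1})\mid J_{q_0})$ are linearly independent.

For $q_0\le q\le q_1$, the components of $M^q:=\E(\psi(J_{q_1})\mid J_q)$ are then linearly independent too. If $q_0\le q<q'\le q_1$ and $\gamma(q)<\gamma(q')$, they lie in the range of $P_{q,q'}$. By the maximality of $r$, they span it.

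For $\gamma(q_0)<t<\gamma(q_1)$, let $M_t$ be the c\`adl\`ag version of the martingale $\E(\psi(J_{q_1})\mid\F_t)$. Its components are linearly independent. It is the limit of $M^q$ as $\gamma(q)$ decreases strictly to $t$, so it is $\H_t$-measurable. We claim that
\begin{equation}\label{span}
\E(U\mid\F_t)\text{ is a linear combination of the components of }M_t,\quad U\in L^2(\H_t).
\end{equation}
If $U$ depends only on dates beyond $t+\eps$, choose $q<q'<q_1$ with $t<\gamma(q)<\gamma(q')<t+\eps$. Then $\E(U\mid J_s,\,s\le q)$ is in the range of $P_{q,q'}$, and conditioning on $\F_t$ gives \eqref{span}. Such $U$ are dense, so the claim holds.

Applying \eqref{span} to bounded functions of $M_t$, we see that $M_t$ takes exactly $r$ values. Also, by \eqref{span}, $\F_t$ and $\H_t$ are conditionally independent given $M_t$.

Let $t_0$ be a continuity point of the nondecreasing function $h(t):=\E|M_t|^2$. Surround the $r$ values of $M_{t_0}$ by closed balls $B_1,\dots,B_r$ at mutual distances at least $\eta>0$. Since $M_t\to M_{t_0}$ in $L^2$ as $t\to t_0$, there are $\beta>0$ and an interval $[s_0,s_1]$ around $t_0$ such that
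$$\P(M_t\in B_a)\ge\beta\quad\text{for all }a\text{ and }t\in[s_0,s_1],\qquad h(s_1)-h(s_0)<\beta\eta^2.$$
Each ball therefore contains exactly one value of $M_t$. By right continuity, almost surely $M$ stays in the union of the balls on $[s_0,s_1]$. Put $\zeta_t:=a$ when $M_t\in B_a$. Then $\zeta$ is c\`adl\`ag, $\zeta_t$ is measurable for both $\F_t$ and $\H_t$, and
\begin{equation}\label{ci}
\F_t\text{ and }\H_t\text{ are conditionally independent given }\zeta_t.
\end{equation}

Let $N$ count the jumps of $\zeta$. Each is a jump of $M$ of size at least $\eta$, so $\E N(s,t]\le\eta^{-2}(h(t)-h(s))$. As $N(s,t]$ is $\H_s$-measurable, \eqref{ci} gives
\begin{equation}\label{rate}
\E(N(s,t]\mid\F_s)\le\Lambda(s,t],\qquad\Lambda:=\frac{\mathrm dh}{\beta\eta^2},\qquad\Lambda(s_0,s_1]<1.
\end{equation}

\medskip\noindent{\sf STEP 4: between jumps, $Z$ is deterministic.}
By \eqref{rate}, the event $\{\zeta\equiv a\text{ on }[s_0,s_1]\}$ has positive probability. Let $\P_a$ be $\P$ conditioned on it. For any $u\in[s_0,s_1]$, this event is the intersection of an event in $\F_u$ and an event in $\H_u$, both contained in $\{\zeta_u=a\}$. So $\F_u$ and $\H_u$ are independent under $\P_a$. Consequently, for $u_1<\dots<u_k$ in $[s_0,s_1]$, the $\sigma$-fields
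$$\F_{u_1},\quad\H_{u_1}\cap\F_{u_2},\quad\dots,\quad\H_{u_{k-1}}\cap\F_{u_k},\quad\H_{u_k}$$
are independent under $\P_a$.

Fix $t\in[s_0,s_1]$ and finitely many variables $J_q$. Take finitely many disjoint closed subintervals of $[s_0,t]$ that avoid their dates. The sum of the increments of $Z$ over these intervals is independent of the chosen $J_q$ under $\P_a$. By continuity, such sums approximate $Z_t-Z_{s_0}$. Thus $Z_t-Z_{s_0}$ is independent of $J$ under $\P_a$. Being a function of $J$, it equals a constant $G_a(t)$. The function $G_a=(x_a,y_a)$ is continuous.

By \eqref{ci} at times $s$ and $t$, the law of $Z_t-Z_s$ given $\{\zeta\equiv a\text{ on }[s,t]\}$ is its law under $\P_a$. Using rational times and continuity, we conclude that almost surely
\begin{equation}\label{det}
Z_t-Z_s=G_a(t)-G_a(s)\qquad\text{whenever }\zeta\equiv a\text{ on }[s,t).
\end{equation}

\medskip\noindent{\sf STEP 5: tilting.}
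After shrinking the interval at most $r$ times, we obtain $[s,t]\subset[s_0,s_1]$ on which every $G_a$ is either constant or non-constant on every subinterval. In the second case call $a$ \emph{moving}. We may assume that $s$ and $t$ are not atoms of $\Lambda$. By Step 2 and \eqref{det}, some state is moving.

Let $A$ be the set of states $a$ for which
$$\P(\zeta\text{ visits a moving state during }[s,t]\mid\zeta_s=a)>0,$$
and let $c>0$ be the least of these positive probabilities. For $\lambda>0$, let $\P^\lambda$ be the probability whose density is proportional to $\chi_{Z_s}(\lambda)\one_{\{\zeta_s\in A\}}$. For $u\in[s,t]$ put
$$L_u:=\chi_{Z_u-Z_s}(\lambda),\qquad w_u(a,\lambda):=\E^\lambda(L_u;\,\zeta_u=a).$$
On $\{\zeta_s\notin A\}$ we have $Z_u=Z_s$ almost surely. Hence \eqref{wald} gives
\begin{equation}\label{mass}
\sum_aw_u(a,\lambda)=\E^\lambda L_u=1.
\end{equation}
The density of $\P^\lambda$ is $\F_s$-measurable, so \eqref{rate} holds under $\P^\lambda$ on $[s,t]$. It extends from predictable rectangles to all predictable $H\ge0$:
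\begin{equation}\label{comp}
\E^\lambda\int_{(s,t]}H_u\,N(\mathrm du)\le\int_{(s,t]}\E^\lambda H_u\,\Lambda(\mathrm du).
\end{equation}
Fix $\alpha\in[s,t]$. By \eqref{det}, the process $L_u\one_{\{\zeta_u=a\}}/\chi_{G_a(u)-G_a(\alpha)}(\lambda)$ is constant between jumps of $\zeta$. So \eqref{mass} and \eqref{comp} give, for $u\ge\alpha$,
\begin{equation}\label{duh}
\left|\frac{w_u(a,\lambda)}{\chi_{G_a(u)-G_a(\alpha)}(\lambda)}-w_\alpha(a,\lambda)\right|\le\int_{(\alpha,u]}\chi_{G_a(\alpha)-G_a(u')}(\lambda)\,\Lambda(\mathrm du').
\end{equation}

\medskip\noindent{\sf STEP 6: moving states lose their mass.}
We show that, for every moving state $a$,
\begin{equation}\label{light}
\sup_{u\in[s,t]}\int_1^2w_u(a,\mu\lambda)\,\mathrm d\mu\to0\qquad\text{as }\lambda\to\infty.
\end{equation}
Suppose that the integral stays bounded away from zero along some $\lambda_n\to\infty$ and $u_n\to u_*$. For a state $b$ and an interval $U$, put
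$$
G^n_b:=(\lambda_nx_b,\lambda_n^2y_b),\qquad o_n(b,U):=\operatorname{diam}G^n_b(U),\qquad m_n(b,U):=\sup_{u\in U}\int_1^2w_u(b,\mu\lambda_n)\,\mathrm d\mu.
$$
A sequence of intervals $U_n=[\alpha_n,\alpha'_n]\subset[s,t]$, defined along a subsequence, is called \emph{admissible} if
\begin{itemize}
\item $\Lambda(\alpha_n,\alpha'_n]\to0$;
\item $o_n(b,U_n)$ and $m_n(b,U_n)$ converge in $[0,\infty]$ for every $b$;
\item for some state $a'$, $o_n(a',U_n)=1$ and $\lim m_n(a',U_n)>0$.
\end{itemize}

Admissible sequences exist. Indeed, since $a$ is moving, there are intervals $U_n$ with endpoint $u_n$ and $o_n(a,U_n)=1$, and their lengths tend to zero. If $s<u_*<t$, place $U_n$ to the left of $u_n$ when $u_n<u_*$ and to the right otherwise. Then $(\alpha_n,\alpha'_n]$ misses $u_*$, so its measure tends to zero. If $u_*\in\{s,t\}$, place $U_n$ towards the interior and use $\Lambda\{u_*\}=0$. Finally, pass to a subsequence.

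Choose an admissible sequence for which $B:=\{b:\lim o_n(b,U_n)<\infty\}$ has the largest size. Then $m_n(b,U_n)\to0$ for every $b\notin B$. Otherwise take a point that nearly attains $m_n(b,U_n)$, and a subinterval of $U_n$ containing it on which $o_n(b,\cdot)=1$. A subsequence of these subintervals would be admissible, with a larger $B$.

For $b\in B$ put $z^n_b(u):=G^n_b(u)-G^n_b(\alpha_n)$. By \eqref{duh},
$$
w_u(b,\mu\lambda_n)=w_{\alpha_n}(b,\mu\lambda_n)\,\chi_{z^n_b(u)}(\mu)+o(1),
$$
uniformly in $u\in U_n$ and $\mu\in[1,2]$. Along a subsequence, the functions $\mu\mapsto w_{\alpha_n}(b,\mu\lambda_n)$ converge weak-$*$ in $L^\infty[1,2]$ to functions $\omega_b\ge0$. Here $\omega_{a'}\ne0$, because $\lim m_n(a',U_n)>0$.

By \eqref{mass}, any limit point $z$ of $(z^n_b(u'_n))_{b\in B}$, with $u'_n\in U_n$, satisfies $\sum_{b\in B}\omega_b\chi_{z_b}=1$ a.e. Since $o_n(a',U_n)=1$, we can choose $u'_n$ so that $|z_{a'}|$ is any prescribed number in $[0,1/2]$. This contradicts Lemma~\ref{finite} and proves \eqref{light}.

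\medskip\noindent{\sf STEP 7: conclusion.}
If $\zeta$ visits no moving state during $[s,t]$, then $L_t=1$. By \eqref{ci}, this event has $\P^\lambda$-probability at most $1-c$. On its complement, either $\zeta_t$ is moving, or $L_t=L_u$, where $u$ is the time of the last jump out of a moving state. Thus \eqref{mass} and \eqref{comp} give
$$
1\le1-c+\sum_{a\text{ moving}}\left(w_t(a,\lambda)+\int_{(s,t]}\E^\lambda(L_u;\,\zeta_{u-}=a)\,\Lambda(\mathrm du)\right).
$$
By Fatou's lemma, the integrand is at most $\liminf_{u'\uparrow u}w_{u'}(a,\lambda)$. Replace $\lambda$ by $\mu\lambda$, integrate over $\mu\in[1,2]$, use Fatou's lemma again, and let $\lambda\to\infty$. By \eqref{light} we get $1\le1-c$, which is absurd.\qed

\subsection{Preparation III: Passing to the limit}
\begin{lemma}\label{limit}
Let $\kappa_n:[0,1]\to\{0,\dots,n\}$ be nondecreasing and right-continuous, with $\kappa_n(0)=0$. Suppose that the processes $(S_{\kappa_n(t)}-c_{\kappa_n(t)})/b_n$, where $c_0=0$, converge in law to a continuous process $W$ with normal one-dimensional marginals. Then $W$ has independent increments, and it is independent of $J$ in every joint limit $(W,J)$ of these processes and $(X_{\kappa_n(q)})_{q\in\D}$.
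\end{lemma}

\begin{proof}
Joint limits exist along subsequences because $E^{\D}$ is compact. Conditional independence given $J_q$ amounts to the identities
$$
\P(J_q=a)\,\E(UU';J_q=a)=\E(U;J_q=a)\,\E(U';J_q=a),
$$
where $U$ and $U'$ are bounded continuous functions of finitely many past, respectively future, coordinates. These hold for every $n$ and pass to the limit. So $J$ drives $W$, and Theorem~\ref{rigid} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Clearly (ii) implies (i). We may assume that $\E\xi_n=0$, at the price of doubling $K$. For fixed $n$ and $k\le n$, put
$$g_k:=\E(S_n-S_k\mid X_k),\qquad M_k:=S_k+g_k=\E(S_n\mid\F_k).$$
Steps 1--3 show that (i) implies (iii), and Step 4 that (iii) implies (ii).

\medskip\noindent{\sf STEP 1: moments.}
Let $\rho(j,k):=\max_{j\le j'\le k'\le k}\|S_{k'}-S_{j'}\|_2$. Then $\rho(j,l)\le\rho(j,k)+\rho(k,l)$ and $\rho(k,k+1)\le K$. By Assumption~\ref{ass},
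\begin{equation}\label{bmo}
\E\big((S_{k'}-S_{j'})^2\mid\F_{j'}\big)\le\rho(j,k)^2/\delta\qquad\text{for }j\le j'\le k'\le k.
\end{equation}
So the martingale $\E(S_k-S_j\mid\F_l)$, $j\le l\le k$, stays within $\rho(j,k)/\sqrt\delta$ of $S_l-S_j$. Applying (F3) to it, we obtain
\begin{equation}\label{four}
\|S_k-S_j\|_4\le C(\rho(j,k)+K).
\end{equation}

Assume (i). Given $X_k$, the variables $S_k$ and $S_n-S_k$ are independent, so
$$\sigma_n^2\ge\E\big(S_k-\E(S_k\mid X_k)\big)^2\qquad\text{for }k\le n.$$
The variable $\E(S_k\mid X_k)$ takes at most $d$ values. For large $k$, the CLT shows that $S_k$ is at distance more than $b_k/(2d)$ from all of them with probability at least $1/2$. Hence $b_k\le C\sigma_n$ for $k_0\le k\le n$, and in particular $\sigma_n\to\infty$.

Let $k_n$ maximize $\sigma_k$ over $k\le n$. Then $k_n\to\infty$ and $\rho(0,k_n)\le\rho(0,n)\le2\sigma_{k_n}$. By \eqref{four}, the limit points of $S_{k_n}/\sigma_{k_n}$ have mean $0$ and variance $1$. Convergence of types gives $b_{k_n}\sim\sigma_{k_n}$. Therefore $\rho(0,n)\le C\sigma_n$. The same argument with $n$ in place of $k_n$ now gives $S_n/\sigma_n\overset{d}{\to}\mathsf{Normal}(0,1)$. To summarize:
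\begin{equation}\label{facts}
\begin{gathered}
\|S_k-S_j\|_4\le C\sigma_n\quad\text{and}\quad|g_k|\le C\sigma_n\qquad\text{for }j\le k\le n;\\
\text{for any }m_n\le n\text{, every limit point of }S_{m_n}/\sigma_n\text{ is centered normal,}
\end{gathered}
\end{equation}
where degenerate laws count as normal.

\medskip\noindent{\sf STEP 2: the walk cannot move while the martingale is at rest.}
\begin{lemma}\label{rest}
Assume (i). If $j_n\le k_n\le n$ and $\|M_{k_n}-M_{j_n}\|_2=o(\sigma_n)$ along a subsequence, then $\rho(j_n,k_n)=o(\sigma_n)$ along it.
\end{lemma}

\begin{proof}
Call a sequence of intervals $[j_n,k_n]$, defined along a subsequence, \emph{bad} if it satisfies the hypothesis, $\liminf\rho(j_n,k_n)/\sigma_n>0$, and $g_{j_n}/\sigma_n$ converges in law. If the lemma fails, bad sequences exist.

Each $g_k$ takes at most $d$ values, and each value has probability at least $\delta$. So the limit law has $r\le d$ atoms $y_1,\dots,y_r$, and all values of $g_{j_n}/\sigma_n$ approach these atoms. Choose a bad sequence with $r$ maximal. By Doob's inequality,
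\begin{equation}\label{cob}
\Big\|\max_{j_n\le k\le k_n}|S_k-S_{j_n}+g_k-g_{j_n}|\Big\|_2=o(\sigma_n).
\end{equation}
In particular, the largest step of $g_k/\sigma_n$ on this interval tends to zero in probability.

Take $\eta>0$ such that the atoms are more than $4\eta$ apart. Take $\eps>0$ smaller than both $\eta\sqrt\delta/2$ and $\liminf\rho(j_n,k_n)/\sigma_n$. Choose $l_n\in[j_n,k_n]$ with $\rho(j_n,l_n)/\sigma_n\to\eps$. For $k\in[j_n,l_n]$ we have $\|g_k-g_{j_n}\|_2\le(\eps+o(1))\sigma_n$. Hence, for large $n$, every value of $g_k/\sigma_n$ is within $\eta$ of an atom. As the steps are small, $g_k/\sigma_n$ stays within $\eta$ of the same atom throughout $[j_n,l_n]$, with probability tending to one.

Let $A_{n,a}:=\{|g_{j_n}/\sigma_n-y_a|\le\eta\}$. Pass to a subsequence along which the measures $\P(S_{j_n}/\sigma_n\in\cdot\,;A_{n,a})$ converge, to nonzero measures $\nu_a$. By \eqref{facts}, $\sum_a\nu_a=\mathsf{Normal}(0,v_0)$ for some $v_0\ge0$.

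Let $\vartheta\in[0,\eps/2]$. Since the steps of $S$ are bounded, we can choose $m_n\in[j_n,l_n]$ with $\|S_{m_n}-S_{j_n}\|_2/\sigma_n\to\vartheta$. By the subadditivity of $\rho$, the sequence $[m_n,k_n]$ is bad along a further subsequence. So the limit law of $g_{m_n}/\sigma_n$ has at most $r$ atoms. It therefore has exactly one, say $y_a-x_a$, within $\eta$ of each $y_a$. By \eqref{cob},
$$
\frac{S_{m_n}-S_{j_n}}{\sigma_n}-\sum_ax_a\one_{A_{n,a}}\to0\qquad\text{in }L^2.
$$
Consequently $\vartheta^2=\sum_a\nu_a(\R)x_a^2$. By \eqref{facts}, also $\sum_a\nu_a*\delta_{x_a}=\mathsf{Normal}(0,v)$ for some $v$. Taking Laplace transforms,
$$
\sum_a\omega_a\,\chi_{(x_a,\,v-v_0)}=1,\qquad\text{where}\quad\omega_a(\mu):=e^{-\mu^2v_0/2}\int e^{\mu x}\,\nu_a(\mathrm dx)>0.
$$
The $\omega_a$ do not depend on $\vartheta$. Lemma~\ref{finite} leaves finitely many possibilities for each $x_a$, and hence for $\vartheta$. This is a contradiction.
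\end{proof}

\noindent{\sf STEP 3: proof of \eqref{crit}.}
Let $t_k$ be proportional to $\|M_k-M_0\|_2^2/\sigma_n^2+k/n$, with $t_n=1$, and put $\kappa_n(t):=\max\{k:t_k\le t\}$. If $j=\kappa_n(u)<k=\kappa_n(u+h)$, then $\|M_k-M_{j+1}\|_2^2\le2h\sigma_n^2$. By Lemma~\ref{rest} and a diagonal argument,
\begin{equation}\label{mod}
\lim_{h\downarrow0}\limsup_{n\to\infty}\sup_u\frac{\rho(\kappa_n(u),\kappa_n(u+h))}{\sigma_n}=0.
\end{equation}
The $t_k$ increase strictly, so the jumps of $S_{\kappa_n(t)}/\sigma_n$ are at most $K/\sigma_n$. By \eqref{bmo}, \eqref{mod} and (F2), these processes are tight and their limits are continuous. The limits have normal marginals by \eqref{facts}, so Lemma~\ref{limit} applies along subsequences.

Combine the independence given by that lemma with the fourth moment bound in \eqref{facts} and Assumption~\ref{ass}. For $i=1,2$, fixed $q\in\D$ and $k=\kappa_n(q)$, we get
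\begin{equation}\label{grid}
\big\|\E\big((S_n-S_k)^i\mid\F_k\big)-\E(S_n-S_k)^i\big\|_\infty=o(\sigma_n^i).
\end{equation}
For an arbitrary $k\le n$, let $q$ be the first point of a dyadic grid of mesh $h$ with $\kappa_n(q)\ge k$. Split $S_n-S_k$ at time $\kappa_n(q)$. Given $\F_k$, the first part has $L^2$-norm at most $\eps(h)\sigma_n$ for large $n$, where $\eps(h)\to0$ as $h\to0$, by \eqref{bmo} and \eqref{mod}. The second part has $L^2$-norm at most $C\sigma_n$ and obeys \eqref{grid}. Letting $n\to\infty$ and then $h\to0$, we see that \eqref{grid} holds uniformly in $k\le n$. This gives \eqref{crit}.

\medskip\noindent{\sf STEP 4: sufficiency.}
Assume (iii). All estimates in this step are uniform in $k\le n$. We have $\|g_k\|_\infty=o(\sigma_n)$, so the steps of $M$ are $o(\sigma_n)$. Let $A_k=a_1+\dots+a_k$ be the predictable quadratic variation of $M$. Then $\|a_k\|_\infty=o(\sigma_n^2)$ and $\E A_n\le\sigma_n^2$. Also, $\E(A_n-A_k\mid\F_k)=\Var(S_n-S_k\mid X_k)$ is within $o(\sigma_n^2)$ of its mean. Therefore
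$$
\E A_n^2=\sum_k\E a_k^2+2\sum_k\E\big[a_k\,\E(A_n-A_k\mid\F_k)\big]\le(\E A_n)^2+o(\sigma_n^4).
$$
Since $A_k=\E(A_n\mid\F_k)-\E(A_n-A_k\mid\F_k)$, it follows that $\Var(A_k)=o(\sigma_n^4)$.

The numbers $\E A_k=\sigma_k^2+o(\sigma_n^2)$ are nondecreasing in $k$. So
$$v_k:=\max_{j\le k}\sigma_j^2+1-2^{-k}$$
satisfies $v_k=\E A_k+o(\sigma_n^2)$ and $v_n\sim\sigma_n^2$. As $|\sigma_{n+1}-\sigma_n|\le K$, this is a normalization. Now (F4), applied to $(M_k-M_0)/\sqrt{v_n}$, gives (ii).\qed

\subsection{Proof of Theorem~\ref{general}}
Put $t_k:=v_k/v_n$, $\kappa_n(t):=\max\{k:t_k\le t\}$ and $\hat S_k:=(S_k-c_k)/\sqrt{v_n}$. The process $\hat S_{\kappa_n(t)}$ differs from $W_n(t)$ by $o(1)$, uniformly in $t$.

Under (i), every limit of $W_n$ has marginals $\mathsf{Normal}(0,t)$, so it is a Brownian motion by Lemma~\ref{limit}. Thus (i) implies (ii). The converse is clear.

For the remaining equivalence, consider the bounded complex martingale
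$$N_k:=\E(e^{\mathrm i\hat S_n}\mid\F_k)=e^{\mathrm i\hat S_k}\Phi_{k,n}.$$
Condition (iii) says that
\begin{equation}\label{onefreq}
\max_{k\le n}\big|N_k-e^{\mathrm i\hat S_k-(1-t_k)/2}\big|\to0\qquad\text{in probability.}
\end{equation}

Assume (ii). By the independence in Lemma~\ref{limit}, $\Phi_{\kappa_n(q),n}\to e^{-(1-q)/2}$ in probability for each $q\in\D$. Thus the convergence in \eqref{onefreq} holds at dyadic times, and
$$\limsup_n\E|N_{\kappa_n(q+h)}-N_{\kappa_n(q)}|^4\le Ch^2\qquad\text{for }q,\,q+h\in\D.$$
Apply Doob's $L^4$-inequality on each cell of a dyadic grid of mesh $h$. The largest oscillation of $N$ within a cell then has fourth moment at most $Ch+o(1)$. Together with the tightness of $(W_n)$, this proves \eqref{onefreq}.

Assume \eqref{onefreq}. The largest step of $N$ tends to zero in probability. For stopping times $T\le T'\le T+h$ with values in $[0,1]$,
$$
\E|N_{\kappa_n(T')}-N_{\kappa_n(T)}|^2=\E|N_{\kappa_n(T')}|^2-\E|N_{\kappa_n(T)}|^2\le h+o(1).
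$$
By (F2), the processes $N_{\kappa_n(t)}$ are tight. Every limit is a bounded continuous martingale of the form $Z_t=\exp(\mathrm iB_t-(1-t)/2)$, where $B$ is real and continuous with $B_0=0$. Then $B$ is a semimartingale, and It\^o's formula gives
$$\mathrm dZ_t/Z_t=\mathrm i\,\mathrm dB_t+\tfrac12(\mathrm dt-\mathrm d\langle B\rangle_t).$$
Hence $B$ is a local martingale with $\langle B\rangle_t=t$, that is, a Brownian motion. So $e^{\mathrm iW_n}$ converges in law to $e^{\mathrm iB}$. Lifting a path from the circle to the line, starting at $0$, is a continuous operation, and (ii) follows.\qed

\subsection{Proof of Theorem~\ref{fake}}
We build a finite-state process with jumps whose law at time $t$ is exactly $\mathsf{Normal}(0,t)$. The idea is to freeze part of the population and to make up for the missing diffusion by jumps of particles whose position is roughly known.

Let $\ph_u(x)$ be the $\mathsf{Normal}(0,u)$ density and $\dot\ph_u=(x^2-u)\ph_u/(2u^2)$ its derivative in $u$. The parameters are $p\in(0,1)$, $A\in[1.8,2)$, a small $\eps>0$ and a finite measure $\beta$. Let $\beta'$ be the image of $\beta$ under $x\mapsto x\sqrt{3/2}$, and put
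$$c:=\tfrac12,\qquad\theta:=2+A/2,\qquad k(s):=\eps+(\theta-\eps)s/3.$$
For $0\le s\le3$ define
\begin{align*}
G_s&:=p(\ph_{2+s}-\ph_2)+(1-p)\Big[c\ph_{A+s}-\big(1-\tfrac s3\big)c\ph_A-\tfrac s3(c\ph_A-\beta)*\ph_{k(s)}\Big],\\
R&:=c\ph_{A+\theta}-\beta'*\ph_2-(1-p)(c\ph_A-\beta)*\ph_\theta,\\
D&:=p\ph_5+(1-p)c\ph_{A+3}-c\ph_{A+\theta},\\
F&:=c\ph_{4+A}-\beta*\ph_4,\qquad H_s:=\partial_sG_s .
\end{align*}
Direct computation gives $G_0=0$, $\int H_s=(1-p)\beta(\R)/3$, and
\begin{equation}\label{split}
G_3=(\beta'-p\delta_0)*\ph_2+R+D.
\end{equation}

\noindent{\sf STEP 1: choice of the parameters.}
We claim that $H_s,R,D,F$ can all be made nonnegative, with $\beta$ finitely supported and $\beta\{0\}\ge p$. Start with
$$\beta=(1-\eta)c\,\ph_u+p(\delta_0-\ph_h),$$
and choose, in this order, small $\eta$, small $h$, small $p$, $A$ close to $2$, $u<A$ close to $A$, and small $\eps$. We take $p$ so small that $\beta-p\delta_0\ge0$.

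\emph{The function $H_s$.} For $A\le v\le3A$ we have $\ph_v\le e^{x^2/v}\ph_A$. Since $(1-y)e^y\le1$, this gives $-\dot\ph_v\le\ph_A/(2A)<\ph_A/3$. By compactness and the behavior for large $x$, there is a $\kappa>0$ such that
$$\dot\ph_{A+s}+\ph_A/3\ge\kappa(1+x^2)\ph_{A+s}\qquad\text{for }A\in[1.8,2],\ s\in[0,3].$$
Also $\partial_s(s\ph_{k(s)})\ge0$, because $sk'(s)\le k(s)$. Omitting this term, we get
$$
H_s\ge\tilde H_s:=p\dot\ph_{2+s}+(1-p)\Big\{c\big(\dot\ph_{A+s}+\tfrac13\ph_A\big)-\partial_s\big[\tfrac s3(c\ph_A-\beta+p\delta_0)*\ph_{k(s)}\big]\Big\}.
$$
First let $u=A$ and $\eps=0$, so that $k(s)\le s$. The last derivative is then at most $(C\eta+C_hp)(1+x^2)\ph_{A+s}$ in absolute value. For small $\eta$ and $p$, the braces are thus positive and dominate $p|\dot\ph_{2+s}|$ on $|x|\le3$. On $|x|>3$, $\dot\ph_{2+s}$ exceeds a positive multiple of $(1+x^2)\ph_{2+s}$. Hence
$$\tilde H_s\ge\kappa'(1+x^2)\ph_{2+s}\qquad\text{for some }\kappa'>0.$$
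All normal densities inside the braces have variance at most $A+s<2+s$. So once $A$ is fixed, a bound of this form survives small changes of $u$ and $\eps$.

\emph{The functions $D$, $R$ and $F$.} We use that $\ph_v\le\sqrt{v'/v}\,\ph_{v'}$ for $v\le v'$. Since $A+\theta\le A+3\le5$ and $p+(1-p)c>c$, we have $D\ge0$ for $A$ close to $2$. Next,
\begin{align*}
R={}&pc\ph_{A+\theta}+(1-\eta)c\big[(1-p)\ph_{u+\theta}-\ph_{2+3u/2}\big]\\
&-p(\ph_2-\ph_{2+3h/2})+p(1-p)(\ph_\theta-\ph_{\theta+h}).
\end{align*}
Here $2+3u/2\le u+\theta\le A+\theta$. So, as $u\uparrow A$,
$$R\ge p(\eta c-Ch-o(1))\ph_{A+\theta},\qquad F\ge(\eta c-Cp-o(1))\ph_{4+A}.$$
Both coefficients are positive for our choices.

\emph{Finite support.} Replace $\beta-p\delta_0$ by its image under rounding towards zero to the grid $\{j/N:|j|\le N^2\}$. Its convolutions with $\ph_k$ and $\dot\ph_k$ change by $o(\ph_T)$ as $N\to\infty$, uniformly in $x$ and for $(k,T)$ in compact subsets of $\{k>0,\ T>u+k\}$. This follows by dominated convergence, because
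$$\sup_x\ph_k(x-y)/\ph_T(x)=\sqrt{T/k}\;e^{y^2/(2(T-k))}$$
increases with $|y|$ and is integrable against $\ph_u$; for $\dot\ph_k$ there is only an extra polynomial factor. The same applies to $\beta'$, with $3u/2$ in place of $u$. Since $u<A$, the lower bounds for $\tilde H_s$, $R$ and $F$ survive for large $N$, with smaller constants. This proves the claim.

\medskip\noindent{\sf STEP 2: one epoch.}
Write $\beta=\sum_iw_i\delta_{x_i}$. At time $6$ a particle is in one of the states $i$, ``remainder'' or ``free''. The joint density of its state and position is, respectively,
\begin{equation}\label{config}
w_i\ph_4(\cdot-x_i),\qquad F,\qquad\ph_6-c\ph_{4+A}.
\end{equation}
These are nonnegative and add up to $\ph_6$. With probability $p$, independently of state and position, the particle is \emph{frozen} until time $9$. Otherwise it moves as follows, where $U$ is independent and uniform on $[0,3]$.
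\begin{itemize}
\item A free particle performs Brownian motion.
\item A remainder particle rests until time $6+U$ and makes a $\mathsf{Normal}(0,k(U))$ jump. It then performs Brownian motion with variance $k'$ per unit time.
\item A particle in state $i$ rests until time $6+U$, jumps by $y-x_i$, where $y$ has density proportional to $H_U$, and rests again.
\end{itemize}
The density of the position at time $6+s$ is
$$
p\ph_6+(1-p)\Big[\ph_{6+s}-c\ph_{4+A+s}+\big(1-\tfrac s3\big)c\ph_{4+A}+\tfrac s3F*\ph_{k(s)}\Big]+\ph_4*G_s=\ph_{6+s}.
$$

We now assign the states for the next epoch. A frozen particle gets the state of the atom $0$. Other free and remainder particles keep their states. A particle that jumps from a state $i$ draws its next state at the moment of the jump, with probabilities proportional to the terms of \eqref{split} evaluated at $y$. The atoms of $\beta'-p\delta_0$ give the corresponding states, $R$ gives ``remainder'' and $D$ gives ``free''. The joint densities at time $9$ are then
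$$
w_i\ph_6\big(\cdot-x_i\sqrt{3/2}\big),\qquad c\ph_{4+A+\theta}-\beta'*\ph_6,\qquad\ph_9-c\ph_{4+A+\theta}.
$$
As $4+A+\theta=\frac32(4+A)$, this is \eqref{config} dilated by $\sqrt{3/2}$.

Repeat the epoch, each time multiplying time by $3/2$ and space by $\sqrt{3/2}$. We obtain a stochastically continuous process $(Z_t)_{t\ge6}$ with marginals $\mathsf{Normal}(0,t)$. Together with a finite-valued state, which also records whether the particle is frozen or has jumped, it is Markov, and its dynamics does not depend on the position.

\medskip\noindent{\sf STEP 3: bounded steps.}
Divide the $m$th epoch into $m$ equal parts, and let $6=t_0<t_1<\dots$ be all the division points. Then $(Z_{t_{j+1}}-Z_{t_j})/\sqrt{t_j}\to0$ in probability.

Imitate the passage from $t_j$ to $t_{j+1}$ by a block of $L_j+1$ steps of a chain. From state $a$, the chain draws the next state $a'$ and the sign of the displacement. It stays in an auxiliary state $(a,a',\pm)$, where $f=\pm1$, for a random number of steps, possibly zero. It spends the rest of the block in $a'$, where $f=0$. With suitable time-dependent exit probabilities, the displacement is that of $Z$, rounded towards zero and truncated at $L_j$.

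Choose $L_j$ so that the probabilities of truncation are summable. In the natural coupling, $S$ at the start of block $j$ differs from $Z_{t_j}$ by at most $j$ plus an a.s.\ finite variable, and $j=o(\sqrt{t_j})$. Within a block, $S$ is monotone. Thus $S_n/b_n\overset{d}{\to}\mathsf{Normal}(0,1)$, where $b_n^2:=t_j$ for $n$ in block $j$. Finally, let $n_m$ be the start of the $m$th epoch. With probability $p$ the particle is frozen, and then $S_{n_{m+1}}=S_{n_m}$.\qed

\subsection{Proof of Theorem~\ref{coin}}
(a) Assumption~\ref{ass} holds with $X_n=Y_n$ and $\delta=1/2$. We have $\E(S_n-S_k\mid Y_k)=(a_{k,n}-1)Y_k$. By symmetry,
$$\Var(S_n-S_k\mid Y_k)=\Var(S_n-S_k)-(a_{k,n}-1)^2.$$
The martingale $S_{k-1}+a_{k,n}Y_k$ has increments $a_{k,n}(Y_k-(1-2p_k)Y_{k-1})$, which gives the formula for $\sigma_n^2$. Since $a_{0,n}=a_{n,n}=1$, condition (iii) of Theorem~\ref{main} is equivalent to \eqref{coincrit}.

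(b) Let $p_k\ge c$ for large $k$, where $0<c\le1/2$. For $p\in[c,1]$, the map $a\mapsto1+(1-2p)a$ preserves the interval $[1-\frac1{2c},\frac1{2c}]$. Since $a_{k-1,n}=1+(1-2p_k)a_{k,n}$, the numbers $a_{k,n}$ are bounded. So \eqref{coincrit} means that $\sigma_n\to\infty$.

If one of the two series converges, then eventually the coin is turned at every second step, as observed in \cite{EVW}. The walk is then a.s.\ bounded, and the CLT fails.

Suppose that both series diverge but $\sigma_n$ is bounded along a subsequence. Along a further subsequence, $a_{k,n}\to a_k$ for every $k$. By Fatou's lemma, $M_k:=S_{k-1}+a_kY_k$ is an $L^2$-bounded martingale, so it converges a.s. At the times $k$ with $Y_k=Y_{k-1}$ we have $M_k-M_{k-1}=2p_ka_kY_k$. So along these times $a_k\to0$, and the integers $S_{k-1}$ converge. But $S_{k-1}$ has the parity of $k-1$, and by the Borel--Cantelli lemma there are infinitely many such times of each parity. This is a contradiction.\qed

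\section{Appendix}
We used the following standard results.

\medskip\noindent{\bf (F1)} (L\'evy; \cite[Theorem 13.4]{K}.) A continuous real process that starts at $0$ and has independent increments is Gaussian, with continuous mean and variance functions.

\medskip\noindent{\bf (F2)} (Aldous; \cite[Sections 13 and 16]{Bi}.) Let $V_n$ be c\`adl\`ag processes on $[0,1]$ such that $V_n(0)$ is tight and the largest jump of $V_n$ tends to zero in probability. Suppose that $V_n((T_n+h_n)\wedge1)-V_n(T_n)\to0$ in probability whenever $h_n\downarrow0$ and the $T_n$ are stopping times with finitely many values. Then $(V_n)$ is tight and its limits are continuous.

\medskip\noindent{\bf (F3)} (John--Nirenberg inequality; \cite{G}.) Let $M_0,\dots,M_n$ be a martingale, and put $M_{-1}:=0$. If $\E((M_n-M_{k-1})^2\mid\F_k)\le b^2$ for all $k\ge0$, then $\|M_n\|_4\le Cb$ with an absolute constant $C$.

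\medskip\noindent{\bf (F4)} (Martingale invariance principle; \cite{DR}.) Let $M^n$ be martingales starting at $0$ whose steps are bounded by constants tending to zero. Let $\kappa_n$ be nonrandom, nondecreasing, right-continuous time scales with $\kappa_n(0)=0$. If $\langle M^n\rangle_{\kappa_n(t)}\to t$ in probability for each $t\in[0,1]$, then $M^n_{\kappa_n(\cdot)}$ converges in law to standard Brownian motion.

\end{document}
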